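# A short proof of the bound on interior lattice points in maximal Minkowski decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckwith, Grimm, Soprunova and Weaver proved that the summands of a maximal Minkowski decomposition in a lattice polytope in $\mathbb R^3$ have at most four interior lattice points in total, and at most two if more than one summand has such a point. We give a short proof from the definitions, with no classification of configurations and no computer search. The key observation is that, when $P+Q$ has Minkowski length two, a single translation matches all the lattice segments that $P$ and $Q$ share up to translation.

## 1. Introduction

A *lattice polytope* is the convex hull of a nonempty finite subset of $\mathbb Z^n$. The *Minkowski length* $L(P)$ of a lattice polytope $P$ is the largest $N$ for which there are lattice polytopes $Q_1,\dots,Q_N$ of positive dimension with
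$$Q_1+\dots+Q_N\subseteq P.$$
Such a sum with $N=L(P)$ is a *maximal decomposition in $P$*. For $Q\subset\mathbb R^3$, let $I(Q)$ be the number of lattice points in the interior of $Q$, taken in the topology of $\mathbb R^3$.

**Theorem 1** (Beckwith–Grimm–Soprunova–Weaver [1, Theorem 3.14]). *Let $Q_1+\dots+Q_N$ be a maximal decomposition in a lattice polytope $P\subset\mathbb R^3$. Then*
$$I(Q_1)+\dots+I(Q_N)\le 4.$$
*If more than one $Q_i$ has an interior lattice point, then this sum is at most $2$.*

Both bounds are attained [1, Examples 3.12 and 3.15].

### Previous work

Soprunov and Soprunova [4] introduced the Minkowski length to estimate the minimum distance of toric codes. They proved the planar analogue of Theorem 1, with bound $1$.

The proof of Theorem 1 in [1] sorts five-point configurations into five types modulo $3$. It then treats the pairs of types in seven propositions [1, Propositions 3.3–3.9], several of which have subcases. It relies on the classification of polygons of Minkowski length one from [4] and on a case analysis of pairs of triangles. It also quotes the description in [3] of polytopes with five vertices and no other lattice points.

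Meyer, Soprunov and Soprunova [2] later obtained a much finer classification of the pairs and triples of summands that can occur. Their work uses classifications due to Whitney, Blanco–Santos, Howe, White and Kasprzyk, together with computations in Magma. I know of no earlier proof of Theorem 1 simpler than the one in [1].

### What is new

The contribution is the proof, which has two new steps.

1. By [1, Lemma 1.4], two segments in different summands that have the same direction modulo $3$ are translates of each other. Lemma 2 shows that, for two given summands, **the translation is the same for all such segments**. This holds in every dimension.
2. It follows that, if both summands have at least five lattice points, then neither has four lattice points that are coplanar modulo $3$. This is Step 1 of Proposition 3.

These steps replace the five types, the seven propositions and all the classification results.

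The remaining ideas come from [1]: reducing modulo $2$ and $3$, counting the $13$ directions of $\mathbb F_3^3$, and finding a long segment in the third dilate of a tetrahedron. Everything we use is proved below.

The proof occupies Sections 2–4. An independent appendix gives a short proof of the other principal result of [1], that $L(P)$ can be computed in polynomial time. That proof works in every fixed dimension.

## 2. One translation matches all shared segments

We use two immediate consequences of the definition.

**(A)** *The sum of any $k$ summands of a maximal decomposition has Minkowski length $k$.* Otherwise we could replace those $k$ summands by more than $k$, contradicting maximality.

**(B)** *If $L(R)<m$, then distinct lattice points of $R$ are incongruent modulo $m$.* Indeed, for $x,u\in\mathbb Z^n$ with $u\ne0$, the segment $[x,x+mu]$ is a sum of $m$ lattice segments.

A *pair* is a two-element set. If $x,y\in\mathbb Z^n$ are incongruent modulo $3$, the *direction* of the pair $\{x,y\}$ is the one-dimensional subspace of $\mathbb F_3^n$ spanned by the residue of $y-x$. The nonzero scalars of $\mathbb F_3$ are $\pm1$. So two pairs have the same direction exactly when they can be labelled $\{a,a'\}$ and $\{b,b'\}$ with
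$$a'-a\equiv b'-b\pmod 3. \tag{1}$$

Suppose $L(P+Q)\le2$. Since $P+Q$ contains lattice translates of $P$ and $Q$, (B) shows that reduction modulo $3$ is injective on $P\cap\mathbb Z^n$ and on $Q\cap\mathbb Z^n$. Thus every pair in either set has a direction.

**Lemma 2.** *Let $P,Q\subset\mathbb R^n$ be lattice polytopes with $L(P+Q)\le 2$. After a suitable lattice translation of $Q$, the sets $A=P\cap\mathbb Z^n$ and $B=Q\cap\mathbb Z^n$ have the following property.*

> $(*)$ *If a pair in $A$ and a pair in $B$ have the same direction, then they are the same pair.*

*Proof.* Let the pairs $\{a,a'\}\subseteq A$ and $\{b,b'\}\subseteq B$ satisfy (1). If there are no such pairs, there is nothing to prove. The lattice points $a'+b$ and $a+b'$ of $P+Q$ are congruent modulo $3$, so they are equal by (B). The two pairs therefore have the form
$$\{a,a+u\}\subseteq A,\qquad \{b,b+u\}\subseteq B,\qquad u\neq0 .$$
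In the same way, any other pair in $A$ and pair in $B$ with a common direction have the form
$$\{c,c+v\}\subseteq A,\qquad \{d,d+v\}\subseteq B,\qquad v\neq0 .$$

Put $Z=[0,u]+[0,v]$, where $u$ and $v$ may be parallel. Then $P+Q$ contains two translates of $Z$:
$$[a,a+u]+[d,d+v]=(a+d)+Z,\qquad [c,c+v]+[b,b+u]=(c+b)+Z .$$
By convexity it contains
$$[a+d,\;c+b]+[0,u]+[0,v].$$
Since $L(P+Q)\le2$, the first of these three segments is a point. Hence $c-d=a-b$. So translation by the one vector $a-b$ carries every such pair $\{d,d+v\}$ onto its partner $\{c,c+v\}$. Translation preserves directions, so replacing $Q$ by $Q+(a-b)$ gives $(*)$. ∎

## 3. Two summands with at least five lattice points

The next statement combines [1, Corollary 3.11 and Proposition 3.13], where it is the outcome of the case analysis.

**Proposition 3.** *Let $P,Q\subset\mathbb R^3$ be lattice polytopes with at least five lattice points each, and suppose $L(P+Q)\le2$. Then $P$ has exactly five lattice points and $Q$ is a lattice translate of $P$.*

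*Proof.* Translate $Q$ as in Lemma 2, and note that $(*)$ is symmetric in $A$ and $B$. In this proof, lines and planes are affine lines and planes of $\mathbb F_3^3$, and a lattice point lies on one if its residue does. A line has $3$ points, a plane has $4$ directions, and the whole space has $13$ directions.

**Step 1. No plane contains four points of $A$, or four points of $B$.**

By symmetry it suffices to treat $A$. Suppose a plane $H$ contains a four-point set $F\subseteq A$. For each of its four directions, $H$ is the union of three parallel lines, and one of these contains two points of $F$. So every direction of $H$ is the direction of a pair in $F$. By $(*)$, every pair in $B$ that lies in $H$, or in a plane parallel to $H$, is a subset of $F$.

In particular, each of the two other planes parallel to $H$ contains at most one point of $B$. As $|B|\ge5$, the plane $H$ contains three points $b_1,b_2,b_3$ of $B$, and these belong to $F$. Write $F=\{b_1,b_2,b_3,x\}$.

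Each pair $\{b_i,b_j\}$ lies in $B$, so by $(*)$ no other pair in $F$ has its direction. These three pairs thus use three of the four directions of $H$, and the pairs $\{x,b_1\}$, $\{x,b_2\}$, $\{x,b_3\}$ must all have the remaining direction. Then all four points of $F$ lie on one line. This is impossible, because their residues are distinct and a line has only three points.

**Step 2. Distinct pairs in $A$ have distinct directions, and likewise in $B$.**

Two disjoint pairs with the same direction give four coplanar points. Two overlapping pairs with the same direction give three collinear points, which are coplanar with any fourth point. Step 1 excludes both.

**Step 3. $A=B$, and this set has five points.**

Step 2 gives $\binom{|A|}2\le13<\binom62$, so $|A|=5$. Likewise $|B|=5$. Each set has $10$ directions, so they have at least $10+10-13=7$ directions in common. By $(*)$, the set $A\cap B$ contains at least $7$ pairs. Since $\binom42=6$, it has five points. Thus $A=B$, and taking convex hulls gives $P=Q$. ∎

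## 4. Proof of Theorem 1

A summand with an interior lattice point is three-dimensional. So it has at least four vertices and at least five lattice points. By (A) and (B), its lattice points are distinct modulo $2$, so it has at most eight of them. Hence $I(Q_i)\le 8-4=4$ for every $i$. This proves the theorem when at most one summand has an interior lattice point.

Now suppose that at least two summands have interior lattice points. By (A) and Proposition 3, all such summands are lattice translates of one polytope $T$ with exactly five lattice points. Thus $T$ is a tetrahedron with $I(T)=1$. It remains to show that there cannot be three such summands.

If there were three, (A) would give $L(3T)=L(T+T+T)=3$. Translate $T$ so that its interior lattice point is $0$, and write
$$0=\lambda_1v_1+\lambda_2v_2+\lambda_3v_3+\lambda_4v_4$$
as a convex combination of the vertices, numbered so that $\lambda_1\ge\frac14$. Then
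$$-v_1=(4\lambda_1-1)v_1+4\lambda_2v_2+4\lambda_3v_3+4\lambda_4v_4 .$$
The coefficients on the right are nonnegative and sum to $3$, so $-v_1\in3T$. Now $-v_1$ and $3v_1$ are distinct lattice points of $3T$ that are congruent modulo $4$. This contradicts (B). ∎

## Appendix. Computing the Minkowski length

Algorithms that compute $L(P)$ in polynomial time from the list of lattice points of $P$ were given for $n=2$ in [4] and for $n=3$ in [1, Theorem 2.7]. They rest on normal forms for the inclusion-minimal maximal decompositions. The normal forms are not needed. The parity argument of [1, Proposition 2.6], reproved below, suffices in every fixed dimension.

For $v\in\mathbb Z^n$, let $\gcd(v)$ be the greatest common divisor of its coordinates, with $\gcd(0)=0$.

**Theorem 4.** *Let $P\subset\mathbb R^n$ be a lattice polytope, $S=P\cap\mathbb Z^n$ and $r=2^n-1$. Call $(x_0,\dots,x_r)\in S^{r+1}$ admissible if*
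$$x_0+\sum_{j\in J}(x_j-x_0)\in S\qquad\text{for every }J\subseteq\{1,\dots,r\}.$$
*Then $L(P)$ is the maximum of $\sum_{j=1}^r\gcd(x_j-x_0)$ over all admissible tuples. In particular, for fixed $n$, the number $L(P)$ can be computed from the list $S$ in polynomial time.*

*Proof.* For an admissible tuple, convexity gives $x_0+\sum_j[0,x_j-x_0]\subseteq P$. The segment $[0,v]$ is a sum of $\gcd(v)$ nontrivial lattice segments. Hence the maximum is at most $L(P)$.

Conversely, every summand of a maximal decomposition contains a nontrivial lattice segment. So there are $x_0\in\mathbb Z^n$ and nonzero $v_1,\dots,v_{L(P)}\in\mathbb Z^n$ with
$$x_0+\sum_i[0,v_i]\subseteq P.$$
Choose them so that the integer $\sum_i\|v_i\|^2$ is minimal. Since $[0,v]=v+[0,-v]$, we may adjust $x_0$ and assume that the first nonzero coordinate of each $v_i$ is positive.

No $v_i$ is zero modulo $2$, since otherwise we could halve it. Suppose that $v_i\ne v_j$ are congruent modulo $2$. Then $w=(v_i+v_j)/2$ is a nonzero lattice vector, and
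$$[0,w]+[0,w]\subseteq[0,v_i]+[0,v_j],\qquad 2\|w\|^2<\|v_i\|^2+\|v_j\|^2 .$$
Replacing both $v_i$ and $v_j$ by $w$ contradicts minimality.

So the $v_i$ take $s\le r$ distinct values $w_1,\dots,w_s$, with multiplicities $k_1,\dots,k_s$. Put $x_j=x_0+k_jw_j$ for $1\le j\le s$, and $x_j=x_0$ for $s<j\le r$. This tuple is admissible, and
$$\sum_{j=1}^r\gcd(x_j-x_0)\ge\sum_{j=1}^s k_j=L(P).$$

Finally, there are $|S|^{2^n}$ tuples to test. For fixed $n$, each needs a bounded number of additions, greatest common divisors and look-ups in $S$. ∎

## References

Statement numbers for [1] refer to the arXiv version.

[1] O. Beckwith, M. Grimm, J. Soprunova and B. Weaver, *Minkowski length of 3D lattice polytopes*, Discrete Comput. Geom. 48 (2012), 1137–1158. arXiv:1202.0524.

[2] K. Meyer, I. Soprunov and J. Soprunova, *$\mathbb F_q$-zeros of sparse trivariate polynomials and toric 3-fold codes*, arXiv:2105.10071.

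[3] H. E. Scarf, *Integral polyhedra in three space*, Math. Oper. Res. 10 (1985), 403–438.

[4] I. Soprunov and J. Soprunova, *Toric surface codes and Minkowski length of polygons*, SIAM J. Discrete Math. 23 (2009), 384–400. arXiv:0802.2088.
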